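\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib,floatfix]{revtex4-2}
\usepackage{siunitx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\sub}[1]{_{\mathrm{#1}}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dtau}{\delta\tau}
\newcommand{\dphi}{\delta\phi}
\newcommand{\sig}{\sigma_{\dtau}}
\newcommand{\mumax}{\mu\sub{max}}
\newcommand{\vn}{\hat{n}}
\newcommand{\Romer}{R\o{}mer}
\newcommand{\lalsuite}{\textsc{LALSuite}}
\newcommand{\pint}{\textsc{Pint}}

\begin{document}

\title{Guaranteeing Timing-Model Accuracy for Continuous Gravitational Waves:
The Exact Worst-Case Mismatch of the $\F$-Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly the largest fraction $\mu$ of continuous-wave signal power that can be lost to timing
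errors of standard deviation $\sig$.
The result holds for the full $\F$-statistic, to all orders in the error, and for any sky position, detector
network and distribution of gaps.
It replaces the leading-order, constant-amplitude relation $\mu\approx(2\pi f\sig)^2$ recently used to
validate the \lalsuite{} timing model at signal frequency $f$.
For small errors, that relation always falls short of the worst case by at least a factor of two.
For one detector with uniform sidereal coverage we prove $\mu\le\sin^2(2\pi f\sqrt{5}\,\sig)$ up to complete
signal loss.
The constant $5$ is optimal, and LIGO Livingston reaches $4.83$.
For diurnal errors the optimal constant is $1+1/\sqrt{2}$.
We then analyze the \Romer{}-delay errors of \lalsuite{}.
Its reported agreement with \pint{}, $\sig\lesssim\SI{31}{ns}$, is specific to the year tested: next to a leap
second, equatorial sources have $\sig\gtrsim\SI{470}{ns}$ at Livingston.
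Finally, we account for the measured geocentric residuals, and show that a different interpolation of the
existing ephemeris tables bounds that error by $\SI{0.12}{ns}$ over the whole sky.
\end{abstract}

\maketitle

\section{Introduction}

A spinning, non-axisymmetric neutron star emits weak and nearly periodic gravitational radiation.
Searches for these \emph{continuous waves} accumulate signal power over months or years of data, see
\cite{riles} for a review.
This requires a timing model, which converts arrival times at the detector into source-frame times, and any
time-dependent error in this conversion costs signal power.

Many searches take their timing model from \lalsuite{} \cite{lalsuite}.
Sharma, Prix, Papa and Cutler \cite{sharma} recently compared it with the pulsar-timing package \pint{}
\cite{pint}, and found a disagreement $\dtau(t)$ with standard deviation $\sig\lesssim\SI{31}{ns}$ over one
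year.
They converted this into a fractional loss of signal power, or \emph{mismatch}, by deriving
\begin{equation}
  \mu\approx(2\pi f)^2\sig^2,
  \label{eq:old}
\end{equation}
which gives $\mu\lesssim\num{4e-8}$ at a signal frequency $f=\SI{1000}{Hz}$.
As they point out, Eq.~\eqref{eq:old} is a leading-order result that omits the antenna patterns.
It therefore does not guarantee that the loss in an actual search is this small.

Here we ask for such a guarantee in its strongest form: \emph{what is the largest mismatch compatible with a
given $\sig$?}
We answer this exactly for the multi-detector $\F$-statistic \cite{jks,cutlerschutz}, see
Eq.~\eqref{eq:main}, and identify the signals and timing errors that attain it.

The closest earlier work is the $\F$-statistic metric of Prix \cite{prix}, which includes antenna patterns and
gives the extrema over polarizations of the leading-order mismatch for a \emph{given} template offset.
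Allen \cite{allen} proposed a sine-squared ansatz to extend metric mismatches beyond leading order.
As an inequality, the sine-squared form is the Mandelstam--Tamm bound of quantum mechanics \cite{mt}, which
was extended to subspaces in \cite{am}.
Related bounds in terms of the phase variance are known for the Strehl ratio in optics \cite{vdbos}.
To our knowledge, the exact maximum over both polarizations and errors is new, as are the optimal constants
for terrestrial detectors.
All our results are analytical, and the only measured timing residuals we use are those of \cite{sharma}.

The paper is organized as follows.
Section~\ref{sec:model} sets up the signal model and the mismatch.
In Sec.~\ref{sec:worst} we derive the worst case and the optimal constants, and in Sec.~\ref{sec:lal} we turn
to the errors of \lalsuite{}.
We conclude in Sec.~\ref{sec:conclusions}.
Appendix~\ref{app:sharp} constructs the detectors that attain the constants, and Appendix~\ref{app:orbit}
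bounds the derivatives of the Earth's orbit.

\section{Signal and timing model}
\label{sec:model}

\subsection{The amplitude-modulated signal}

We use the standard narrow-band, long-wavelength model \cite{jks}, with Gaussian noise that is uncorrelated
between detectors.
The word ``exact'' always refers to this model.
The signal in each detector $X$ is
\begin{equation}
  h(t)=\mathrm{Re}\left[\left(A_+F_+-iA_\times F_\times\right)e^{i\phi(t)}\right],
\end{equation}
where $A_{+,\times}$ are the polarization amplitudes.
The antenna patterns depend on the polarization angle $\psi$ through
\begin{equation}
  \begin{aligned}
    F_+&=a\cos2\psi+b\sin2\psi,\\
    F_\times&=b\cos2\psi-a\sin2\psi,
  \end{aligned}
\end{equation}
with real functions $a_X(t)$ and $b_X(t)$ fixed by the sky position $\vn$.

We average over time and detectors with
\begin{equation}
  \avg{y}\equiv\sum_X\int\nu_X(t)\,y_X(t)\,dt,\qquad \norm{y}^2\equiv\avg{|y|^2}.
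\end{equation}
The weight $\nu_X(t)$ is piecewise continuous, proportional to the inverse noise spectral density, zero in
gaps, and normalized to $\avg{1}=1$.
We write $A=\avg{a^2}$, $B=\avg{b^2}$ and $C=\avg{ab}$.
The $\F$-statistic is defined when $AB>C^2$, which we assume.

Let $V$ be the complex span of $a$ and $b$, with a real orthonormal basis $e_1,e_2$ and orthogonal projector
$P$.
The polarization of a signal is described by the unit vector
\begin{equation}
  u\propto A_+F_+-iA_\times F_\times,\qquad u\in V,\quad\norm{u}=1,
\end{equation}
and $|u|^2$ tells us how its power is distributed over the data.
The real unit vectors of $V$ are the linearly polarized signals ($A_\times=0$), for which this distribution is
\begin{equation}
  w_\psi\equiv F_+^2/\avg{F_+^2}.
\end{equation}

\subsection{Timing errors and mismatch}

A timing error $\dtau_X(t)$ produces a phase error $\dphi=2\pi f\,\dtau$ between signal and template, where we
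treat $f$ as constant, as in \cite{sharma}.
We define
\begin{equation}
  \sig^2\equiv\avg{\dtau^2}-\avg{\dtau}^2,\qquad s\equiv2\pi f\sig.
\end{equation}
For one detector with stationary noise, $\sig$ is the quantity in Eq.~\eqref{eq:old}.

The $\F$-statistic maximizes the likelihood over all templates $\mathrm{Re}[v\,e^{i\phi}]$ with $v\in V$.
The recovered signal power is therefore the squared norm of the projection of the signal onto this space
\cite{jks,prix}, and the mismatch is
\begin{equation}
  \mu=1-\norm{P\,e^{i\dphi}u}^2=\norm{(1-P)\,e^{i\dphi}u}^2.
  \label{eq:mu}
\end{equation}

We need two consequences of Eq.~\eqref{eq:mu}.
Since $|e^{iy}-e^{iy'}|\le|y-y'|$, the mismatches $\mu$ and $\mu'$ of two phase errors satisfy
\begin{equation}
  \left|\sqrt{\mu}-\sqrt{\mu'}\right|\le\norm{(\dphi-\dphi')\,u}.
  \label{eq:lipschitz}
\end{equation}
Projecting onto $u$ alone instead of onto $V$ gives
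\begin{equation}
  \sqrt{1-\mu}\ge\left|\avg{|u|^2e^{i\dphi}}\right|\ge\avg{|u|^2\cos\varphi},
  \label{eq:overlap}
\end{equation}
where $\varphi\equiv\dphi-\varphi_0$ and $\varphi_0$ is any constant.

\section{Worst-case mismatch due to timing errors}
\label{sec:worst}

Fix the data set and the sky position.
We denote by $\mumax(s)$ the supremum of $\mu$ over all polarizations and all phase errors with standard
deviation at most $s$.
We first minimize the right-hand side of Eq.~\eqref{eq:overlap}, and then show that the resulting bound is
attained.

\subsection{Minimal overlap}
\label{sec:overlap}

For $y\ge0$ let $\Gamma(y)\equiv\cos[\min(\sqrt{y},\pi)]$.
Its derivative is $-\sin\sqrt{y}/(2\sqrt{y})$ for $y\le\pi^2$ and zero beyond.
This derivative is continuous, nonpositive and nondecreasing, so $\Gamma$ is convex and nonincreasing.
Moreover $\cos\varphi\ge\Gamma(\varphi^2)$, with equality for $|\varphi|\le\pi$.

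Consider a linear polarization $\psi$ and a level $\ell\ge0$.
At each time and detector we define $\vartheta\in[0,\pi]$ by
\begin{equation}
  \begin{cases}
    \vartheta=0 & \text{where } w_\psi\le\ell,\\[1mm]
    \dfrac{\sin\vartheta}{\vartheta}=\dfrac{\ell}{w_\psi} & \text{where } w_\psi>\ell.
  \end{cases}
  \label{eq:theta}
\end{equation}
Then $y=\vartheta^2$ minimizes the convex function $w_\psi\Gamma(y)+\ell y/2$ on $y\ge0$.
Indeed, its derivative is nonnegative at $y=0$ in the first case, and vanishes at $y=\vartheta^2$ in the
second.
For every real $\varphi$ we thus have
\begin{equation}
  w_\psi\cos\varphi+\frac{\ell}{2}\varphi^2\ge w_\psi\cos\vartheta+\frac{\ell}{2}\vartheta^2.
  \label{eq:pointwise}
\end{equation}

The average $\avg{\vartheta^2}$ is continuous and nonincreasing in $\ell$, and vanishes for large $\ell$.
We choose the smallest $\ell\ge0$ with $\avg{\vartheta^2}\le s^2$, and call the corresponding profile
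$\vartheta_{\psi,s}$.
Either $\avg{\vartheta_{\psi,s}^2}=s^2$ or $\ell=0$.
In both cases the average of Eq.~\eqref{eq:pointwise} gives
\begin{equation}
  \avg{w_\psi\cos\varphi}\ge\avg{w_\psi\cos\vartheta_{\psi,s}}
  \quad\text{if}\quad\avg{\varphi^2}\le s^2.
  \label{eq:fixedpsi}
\end{equation}
The right-hand side is thus the minimum of the left-hand side over all admissible $\varphi$.
It changes by at most $\avg{|w_\psi-w_{\psi'}|}$ when $\psi$ is replaced by $\psi'$, so it is continuous in
$\psi$, and we can define
\begin{equation}
  g(s)\equiv\min_\psi\avg{w_\psi\cos\vartheta_{\psi,s}}.
  \label{eq:g}
\end{equation}

A general polarization is $u=u_1+iu_2$ with real $u_1,u_2\in V$.
Hence $|u|^2=u_1^2+u_2^2$ is a convex combination of two distributions $w_\psi$.
Taking $\varphi_0=\avg{\dphi}$ in Eq.~\eqref{eq:overlap} and using Eq.~\eqref{eq:fixedpsi}, we find
\begin{equation}
  \sqrt{1-\mu}\ge g(s)
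  \label{eq:upper}
\end{equation}
for every polarization and every phase error with standard deviation at most $s$.

\subsection{Exact maximal loss of signal power}
\label{sec:exact}

Equation~\eqref{eq:overlap} discards the power that the $\F$-statistic recovers by fitting a wrong
polarization.
We now construct an error for which this power is zero.

Suppose that $g(s)\ge0$.
Let $\psi_*$ attain the minimum in Eq.~\eqref{eq:g}, let $u_*$ be the corresponding real unit vector, and put
$\vartheta=\vartheta_{\psi_*,s}$.
Consider the real symmetric $2\times2$ matrix
\begin{equation}
  M_{jk}\equiv\avg{e_je_k\cos\vartheta}.
\end{equation}
Its quadratic form on the linear polarization $\psi$ is $\avg{w_\psi\cos\vartheta}$.
By Eqs.~\eqref{eq:fixedpsi} and \eqref{eq:g} this is at least $g(s)$, with equality at $\psi_*$.
Therefore $u_*$ is an eigenvector of $M$ with eigenvalue $g(s)$.

The sign of the error is still free.
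The Hobby--Rice theorem \cite{hobbyrice} states that, for any $n$ real integrable functions $y_1,\dots,y_n$ on
an interval, there is a function $\varsigma=\pm1$ with at most $n$ sign changes such that
$\int\varsigma\,y_k\,dt=0$ for all $k$.
We place the observation spans of the detectors end to end, and apply the theorem to the three functions
$\nu\,e_je_k\sin\vartheta$ with $j\le k$.
The phase error $\dphi=\varsigma\,\vartheta$ then has variance at most $s^2$, and
\begin{equation}
  \avg{e_je_k\,e^{i\dphi}}=M_{jk}+i\avg{\varsigma\,e_je_k\sin\vartheta}=M_{jk}.
\end{equation}
It follows that $Pe^{i\dphi}u_*=g(s)\,u_*$, so Eq.~\eqref{eq:upper} holds with equality.

If $g(s)<0$, we replace $\vartheta$ by $\kappa\vartheta$ in $M$.
The lowest eigenvalue of $M$ moves continuously from $1$ at $\kappa=0$ to $g(s)$ at $\kappa=1$, and so
vanishes in between.
The same construction, applied at that $\kappa$ to the null vector of $M$, gives $\mu=1$.

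We have arrived at our main result,
\begin{equation}
  \boxed{\;\mumax(s)=1-\left[\max\{g(s),0\}\right]^2\;}
  \label{eq:main}
\end{equation}
with $g$ given by Eqs.~\eqref{eq:theta} and \eqref{eq:g}.
The maximization over all functions $\dtau_X(t)$ has been reduced to one monotone equation for $\ell$ and a
minimization over the angle $\psi$.
The maximum is attained by a linearly polarized signal, with an error confined to the times when the response
to that signal exceeds the level $\ell$.

The sign jumps are not essential.
Smooth functions approximate $\varsigma\vartheta$ in norm and $u$ is bounded, so Eq.~\eqref{eq:lipschitz}
shows that smooth errors have the same supremum.

\subsection{Closed-form bounds}
\label{sec:bounds}

By the Cauchy--Schwarz inequality $|u|^2\le e_1^2+e_2^2$, and at any given time equality holds for some linear
polarization.
The largest possible concentration of signal power is therefore
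\begin{equation}
  K\equiv\sup\left(e_1^2+e_2^2\right)=\sup\frac{Ba^2+Ab^2-2Cab}{AB-C^2},
  \label{eq:K}
\end{equation}
where the (essential) supremum runs over all detectors and all times with data.

Jensen's inequality for $\Gamma$, with weight $|u|^2$, turns Eq.~\eqref{eq:overlap} into
$\sqrt{1-\mu}\ge\Gamma(\norm{\varphi u}^2)$.
This is the Mandelstam--Tamm bound \cite{mt},
\begin{equation}
  \mu\le\sin^2\norm{(\dphi-\varphi_0)\,u}.
  \label{eq:mt}
\end{equation}
In this and all following mismatch bounds, the argument of $\sin^2$ is capped at $\pi/2$.
With $\varphi_0=\avg{\dphi}$ the argument is at most $\sqrt{K}s$.
In the other direction, the choice $\varphi\equiv s$ in Eq.~\eqref{eq:fixedpsi} shows that $g(s)\le\cos s$.
Together these give
\begin{equation}
  \sin^2s\le\mumax(s)\le\sin^2\left(\sqrt{K}\,s\right).
  \label{eq:sandwich}
\end{equation}

The constant $K$ cannot be lowered.
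For any $0<K'<K$ there are an angle $\psi$ and a set $E$ of weight $p>0$ on which $w_\psi\ge K'$.
Taking $\varphi=s/\sqrt{p}$ on $E$ and zero elsewhere in Eq.~\eqref{eq:fixedpsi} yields
\begin{equation}
  g(s)\le1-K'p\left(1-\cos\frac{s}{\sqrt{p}}\right)=1-\frac{K's^2}{2}+\mathcal{O}(s^4).
\end{equation}
With Eqs.~\eqref{eq:main} and \eqref{eq:sandwich} we obtain
\begin{equation}
  \lim_{\sig\to0}\frac{\mumax}{(2\pi f)^2\sig^2}=K\ge2,
  \label{eq:slope}
\end{equation}
where $K\ge2$ follows from $\avg{e_1^2+e_2^2}=2$.
For small errors, Eq.~\eqref{eq:old} thus underestimates the worst case by at least a factor of two for
\emph{every} network, data set and sky position.

The upper bounds also cover semi-coherent sums of $\F$-statistics and searches over frequency or spindown,
since enlarging the template family can only increase the recovered power.

\subsection{Optimal constant for terrestrial detectors}
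\label{sec:five}

Let $x$ be the hour angle of the source at a given detector.
The response of an Earth-fixed detector contains only five sidereal harmonics \cite{jks,astone}, namely
\begin{equation}
  u(x)=\sum_{m=-2}^{2}\hat u_m\,e^{imx}.
  \label{eq:five}
\end{equation}
Writing an overbar for the uniform average over $x$, the Cauchy--Schwarz inequality gives
\begin{equation}
  |u(x)|^2\le5\sum_m|\hat u_m|^2=5\,\overline{|u|^2}.
  \label{eq:peak}
\end{equation}
For one detector whose noise weight is uniform in $x$ we have $\overline{|u|^2}=1$, so that $2\le K\le5$ and
\begin{equation}
  \boxed{\;\mu\le\sin^2\left(2\pi f\sqrt{5}\,\sig\right)\;}
  \label{eq:universal}
\end{equation}
for every detector site, sky position, polarization and timing error.

Both ends of the range of $K$ occur.
For a source at a celestial pole, $a$ and $b$ are second harmonics of equal amplitude in quadrature, and $K=2$.
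In Appendix~\ref{app:sharp} we construct a detector with $K=5$.
We also show that a source passing overhead has $K\ge4.83$ at LIGO Livingston (L1) and $K\ge4.10$ at LIGO
Hanford (H1).

To include gaps and networks, let $\avg{\cdot}_X$ be the normalized average over detector $X$, and $p_X$ its
share of the total weight.
Suppose that the weight of each detector, folded in $x$, is everywhere at least $\eta>0$ times its mean.
Then $\avg{|u|^2}_X\ge\eta\,\overline{|u_X|^2}$, and Eq.~\eqref{eq:peak} gives
$|u_X|^2\le(5/\eta)\avg{|u|^2}_X$.
Inserting this into Eq.~\eqref{eq:mt} and using $\sum_Xp_X\avg{|u|^2}_X=1$, we find
\begin{equation}
  \begin{aligned}
    \mu&\le\sin^2\left(2\pi f\sqrt{5/\eta}\;\sigma\sub{net}\right),\\
    \sigma\sub{net}^2&\equiv\min_{\tau_0}\max_X\avg{(\dtau-\tau_0)^2}_X.
  \end{aligned}
  \label{eq:network}
\end{equation}
This bound depends neither on the number of detectors nor on their relative sensitivities.
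For one detector $\sigma\sub{net}=\sig$.

\subsection{Slow and diurnal errors}
\label{sec:diurnal}

More can be said if the time scale of the error is known.
Consider one detector observing for a whole number of sidereal days in stationary noise.
We split the error as
\begin{equation}
  \dtau-\avg{\dtau}=\dtau_0+\dtau_1+\dtau_2,
\end{equation}
where on each day $\dtau_0$ is the mean over that day, $\dtau_1$ is the first Fourier harmonic in $x$, and
$\dtau_2$ is the remainder.
The three parts are orthogonal, so their variances satisfy $\sig^2=\sigma_0^2+\sigma_1^2+\sigma_2^2$.

The phase $\dphi_0=2\pi f\dtau_0$ is constant on each day, and all days have the same antenna patterns.
Hence $\avg{e_je_ke^{i\dphi_0}}=\delta_{jk}\avg{e^{i\dphi_0}}$.
This part alone gives exactly the constant-amplitude mismatch of \cite{sharma},
\begin{equation}
  \mu_0=1-\left|\avg{e^{i\dphi_0}}\right|^2,
\end{equation}
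for every polarization.

For the diurnal part, we choose the origin of $x$ on each day such that $\dtau_1\propto\cos x$.
From Eq.~\eqref{eq:five} we obtain
\begin{equation}
  \overline{2\cos^2\!x\,|u|^2}
  =1+\mathrm{Re}\left(\hat u_{-2}^*\hat u_0+\hat u_0^*\hat u_2+\hat u_{-1}^*\hat u_1\right).
  \label{eq:cos2}
\end{equation}
The first two products together have modulus at most
$(|\hat u_{-2}|^2+|\hat u_0|^2+|\hat u_2|^2)/\sqrt{2}$, and the third at most
$(|\hat u_{-1}|^2+|\hat u_1|^2)/2$.
Equation~\eqref{eq:cos2} is therefore bounded by\footnote{This step is a case of the Egerv\'ary--Sz\'asz
inequality for nonnegative trigonometric polynomials \cite{es}.}
\begin{equation}
  K_1\equiv1+1/\sqrt{2}\simeq1.71,
\end{equation}
and summing over days gives $\norm{\dtau_1u}^2\le K_1\sigma_1^2$.
We also have $\norm{\dtau_2u}^2\le5\sigma_2^2$, so that Eq.~\eqref{eq:lipschitz} yields the two-sided estimate
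\begin{equation}
  \left|\sqrt{\mu}-\sqrt{\mu_0}\right|\le2\pi f\left(\sqrt{K_1}\,\sigma_1+\sqrt{5}\,\sigma_2\right).
  \label{eq:twosided}
\end{equation}
In particular, a purely diurnal error has $\mu\le K_1(2\pi f\sig)^2$.
Appendix~\ref{app:sharp} shows that $K_1$ is optimal.

Equation~\eqref{eq:twosided} proves that the antenna patterns drop out for errors that vary slowly compared
with a day.
The injection test of Eq.~\eqref{eq:old} in \cite{sharma} used the difference between two planetary
ephemerides, which is an error of this kind.
The largest \lalsuite{} residual comes from the rotation of the Earth, however, and is not slow.

\section{Application to \lalsuite{}}
\label{sec:lal}

An uninterrupted span of \num{365} days has $\eta>0.997$.
With $\sig=\SI{31}{ns}$, Eq.~\eqref{eq:network} then turns the estimate $\mu\lesssim\num{4e-8}$ into the
guarantee $\mu<\num{2e-7}$ at $\SI{1000}{Hz}$.
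We next examine the value of $\sig$ itself, which is dominated by the \Romer{} delay $-\vn\cdot\vec{r}/c$
\cite{sharma}.

\subsection{Geocentric \Romer{} delay}
\label{sec:geo}

\lalsuite{} tabulates the position, velocity and acceleration of the Earth at intervals $H=\SI{7200}{s}$, and
extrapolates from the nearest node \cite{sharma}.
The resulting jumps halfway between nodes were noticed in \cite{pitkin}.
Let $\xi$ be the time from the nearest node, so that $|\xi|\le H/2$.
Taylor's theorem and the bound on $|\vec{r}^{\,(3)}|$ in Appendix~\ref{app:orbit} give
\begin{equation}
  |\dtau\sub{geo}|\le\frac{H^3}{48c}\sup|\vec{r}^{\,(3)}|<\SI{37}{ns}
  \label{eq:taylor}
\end{equation}
for all times and sky positions.

An estimate for a circular orbit shows that this remainder accounts for the measurements.
For angular frequency $\omega$ and velocity $\vec{v}$ we have $\vec{r}^{\,(3)}=-\omega^2\vec{v}$.
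If the reference clock is ahead by $t\sub{B}$, the disagreement is
\begin{equation}
  \dtau\sub{geo}\simeq-\frac{\vn\cdot\vec{v}}{c}\left(\frac{\omega^2\xi^3}{6}-t\sub{B}\right).
  \label{eq:geo}
\end{equation}
The annual rms of $\vn\cdot\vec{v}/c$ is largest on the ecliptic, where it equals $\num{7.03e-5}$.

The tables begin on 1 January 2000 \cite{mr187}, and we assume a first node at $0^{\rm h}$ UTC
(GPS \num{630720013}).
The hourly samples of \cite{sharma}, starting at GPS \num{1368921618}, then alternate between $\xi=\SI{5}{s}$
and $\xi=\SI{-3595}{s}$.
The corresponding values of $\omega^2\xi^3/6$ are approximately $0$ and $\SI{-307}{\micro s}$.
Table~\ref{tab:geo} shows that Eq.~\eqref{eq:geo} reproduces both published maxima with no fitted parameter.
These values reflect the hourly sampling: for uniformly distributed $\xi$ and $t\sub{B}=0$ the same formula
gives $\SI{8.2}{ns}$.

\begin{table}[htbp]
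  \begin{ruledtabular}
  \begin{tabular}{lccc}
    Reference clock & $t\sub{B}$ & Eq.~\eqref{eq:geo} & Measured \cite{sharma}\\
    \hline
    TT(TAI)  & $0$ & $\SI{15.2}{ns}$ & $\SI{15}{ns}$\\
    TT(BIPM) & $\SI{27.7}{\micro s}$ & $\SI{16.7}{ns}$ & $\SI{17}{ns}$\\
  \end{tabular}
  \end{ruledtabular}
  \caption{Maximum over the sky of the standard deviation of the geocentric \Romer{} disagreement between
  \lalsuite{} and \pint{}.}
  \label{tab:geo}
\end{table}

The extrapolation error can be removed without new tables.
Take instead the cubic Hermite polynomial that matches position and velocity at the two neighboring nodes.
At a time $\xi\in[0,H]$ after the first node, its standard remainder for $\vn\cdot\vec{r}$ is at most
$\xi^2(H-\xi)^2\sup|\vec{r}^{\,(4)}|/24$.
With Appendix~\ref{app:orbit} we find
\begin{equation}
  |\dtau\sub{geo}|\le\frac{H^4}{384c}\sup|\vec{r}^{\,(4)}|<\SI{0.12}{ns},
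  \label{eq:hermite}
\end{equation}
apart from errors in the tabulated values themselves.
This is about \num{300} times smaller than Eq.~\eqref{eq:taylor}.

\subsection{Observatory \Romer{} delay}
\label{sec:obs}

The Earth-rotation model of \lalsuite{} uses leap seconds but no measured Earth-orientation data
\cite{sharma}.
Its rotation angle thus follows UTC, whereas the true angle follows UT1 \cite{iers}.
With $D\equiv\mathrm{UT1}-\mathrm{UTC}$ and rotation rate $\Omega$, the hour angle is in error by $-\Omega D$.
The rotating part of the delay is $-(R_\perp/c)\cos\delta\cos x$, where $\delta$ is the source declination and
$R_\perp$ is the distance of the detector from the Earth's axis.
To first order in $\Omega D$ this gives the diurnal error
\begin{equation}
  \dtau\sub{UT1}=-\frac{R_\perp\Omega}{c}\,D\cos\delta\,\sin x.
  \label{eq:ut1}
\end{equation}
At L1 we have $R_\perp=\SI{5497}{km}$ and $R_\perp\Omega/c=\num{1.337e-6}$, so the standard deviation over a
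day is
\begin{equation}
  \sigma\sub{UT1}\simeq\SI{945}{ns}\,\frac{|D|}{\SI{1}{s}}\cos\delta.
\end{equation}
The observatory residual of at most $\SI{26}{ns}$ found in \cite{sharma} for 2023--2024 corresponds to an rms
value of $D$ of about $\SI{0.03}{s}$ or less.
Leap seconds only ensure $|D|\le\SI{0.9}{s}$.

The other errors cannot always cancel Eq.~\eqref{eq:ut1}.
At a leap second $D$ jumps by $\SI{1}{s}$, while polar motion, precession and nutation are continuous.
The complex amplitude of the total diurnal error therefore jumps by $\SI{1.337}{\micro s}\times\cos\delta$,
and its modulus is at least half of this on one side of the leap second.
On that side we have
\begin{equation}
  \sig\gtrsim\SI{470}{ns}\times\cos\delta.
  \label{eq:leap}
\end{equation}
For equatorial sources this is \num{15} times the published value.
Since $D$ drifts by at most a few milliseconds per day, errors of this order persist for months.
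The leap second at the end of 2016 fell within the second LIGO--Virgo observing run.

The loss nevertheless stays small.
Let $\epsilon$ bound the angle of all remaining orientation errors.
For sites no farther from the axis than L1, and $|D|\le\SI{0.9}{s}$, Eqs.~\eqref{eq:taylor} and
\eqref{eq:ut1} bound the total \Romer{} error by
\begin{equation}
  \tau\sub{max}=\SI{1.25}{\micro s}+\SI{0.104}{\micro s}\,\frac{\epsilon}{1''}.
\end{equation}
Equation~\eqref{eq:mt} then gives $\mu\le\sin^2(2\pi f\tau\sub{max})$ for any such network and any gaps.
We have not bounded $\epsilon$ for the \lalsuite{} code.
As an example, $\epsilon\le2''$, which is several times the size of polar motion, gives $\mu<\num{9e-5}$ at
$\SI{1000}{Hz}$.

If higher accuracy is wanted, the observatory position and velocity can be tabulated from the IERS data that
\pint{} uses, and interpolated as in Sec.~\ref{sec:geo}.
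The fourth derivative is $R_\perp\Omega^4$ up to negligible corrections, so a step of $\SI{450}{s}$ gives an
error below $\SI{0.07}{ns}$ at any site.
The total \Romer{} interpolation error is then below $\SI{0.2}{ns}$.
Standard deviations are subadditive, so we can add the Einstein residuals ($\SI{0.88}{ns}$ and $\SI{1.2}{ns}$)
and the Shapiro residual (at most $\SI{6.3}{ns}$) measured in \cite{sharma}.
A model modified in this way would have $\sig<\SI{9}{ns}$ in their TT(TAI) comparison, in place of up to
$\SI{30}{ns}$.

\subsection{Signals crossing the Sun}

The comparison in \cite{sharma} leaves out the times at which the signal passes through the Sun.
A crossing happens at most once a year and lasts up to about $\SI{13}{h}$.
In geometric optics, the \lalsuite{} Shapiro delay is then in error by up to $\SI{14.5}{\micro s}$
\cite{sharma}.
In one uninterrupted year of stationary data, the crossing carries at most $1/365$ of the signal power for any
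polarization, because it is shorter than a sidereal day.
By Eq.~\eqref{eq:lipschitz} it adds at most $2\pi f\times\SI{14.5}{\micro s}/\sqrt{365}$ to $\sqrt{\mu}$.
On its own this amounts to $\mu\le\num{2.3e-5}$ at $\SI{1000}{Hz}$.

\section{Conclusions}
\label{sec:conclusions}

We have found the exact maximal $\F$-statistic mismatch for timing errors of a given variance,
Eq.~\eqref{eq:main}.
For small errors it exceeds the constant-amplitude relation by the factor $K\ge2$ of Eq.~\eqref{eq:K}.
For one detector with uniform sidereal coverage, the optimal universal factor is $5$ for arbitrary errors,
$1+1/\sqrt{2}$ for diurnal errors, and $1$ for errors that are constant over each day.
At $\SI{1000}{Hz}$ a loss below $1\%$ is therefore guaranteed by $\sig\le\SI{7.1}{\micro s}$, whereas
Eq.~\eqref{eq:old} would allow $\SI{15.9}{\micro s}$.
These results use only the variance of the phase error, so they apply equally to clock errors, calibration
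phase errors and unmodeled spin wandering.

Our bounds support the conclusion of \cite{sharma} that \lalsuite{} is accurate enough for current searches.
The figure of $\SI{31}{ns}$ should not be carried over to other observing runs, however, because it depends on
$\mathrm{UT1}-\mathrm{UTC}$.
The modifications of Sec.~\ref{sec:lal} would remove this dependence and bound the \Romer{} interpolation error
by $\SI{0.2}{ns}$.
We have not implemented them.
Equation~\eqref{eq:leap} can be tested directly by repeating the \pint{} comparison around January 2017.

\appendix

\section{Detectors attaining the optimal constants}
\label{app:sharp}

We consider a detector with perpendicular horizontal arms $\hat{p}$ and $\hat{q}$ at latitude $\lambda$, with
$\hat{p}$ at an angle $\gamma$ from the meridian.
The sidereal coverage is uniform.

\subsection{Arbitrary errors}

Let $T=(\hat{p}\hat{p}^{\,T}-\hat{q}\hat{q}^{\,T})/\sqrt{2}$, which has unit Frobenius norm.
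Take a source that passes through the zenith at $x=0$, linearly polarized along the arms at that moment.
Its polarization tensor is then also $T$, and
\begin{equation}
  F_+(x)=\mathrm{tr}\left[T\,R(x)\,T\,R(x)^T\right],
\end{equation}
where $R(x)$ is the rotation about the Earth's axis $\hat{z}$.
Symmetric trace-free tensors split into three orthogonal subspaces, on which $R(x)$ acts as a rotation by $0$,
$x$ and $2x$.
If $q_m$ are the squared norms of the three parts of $T$, then
\begin{equation}
  F_+(x)=q_0+q_1\cos x+q_2\cos2x,\qquad\sum_mq_m=1.
\end{equation}
The invariant part is $T_{zz}\,\mathrm{diag}(-\tfrac12,-\tfrac12,1)$, and the $m=1$ part consists of the
off-diagonal entries with one index $z$.
Hence $q_0=\tfrac32T_{zz}^2$ and $q_1=2(|T\hat{z}|^2-T_{zz}^2)$.
With $k\equiv\cos^2\!\lambda\cos2\gamma$ we have $T_{zz}=k/\sqrt{2}$ and
$|T\hat{z}|^2=\tfrac12\cos^2\!\lambda$, so that
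\begin{equation}
  q_0=\tfrac34k^2,\qquad q_1=\cos^2\!\lambda-k^2.
\end{equation}
Evaluating $w_\psi$ at transit gives
\begin{equation}
  K\ge\frac{F_+(0)^2}{\overline{F_+^2}}=\frac{1}{q_0^2+\tfrac12\left(q_1^2+q_2^2\right)}.
  \label{eq:Klower}
\end{equation}
The choice $\cos^2\!\lambda=2/3$ and $\cos^22\gamma=3/5$ gives $k^2=4/15$ and $(q_0,q_1,q_2)=(1,2,2)/5$.
Together with Eq.~\eqref{eq:peak} this proves $K=5$.
Table~\ref{tab:K} lists the values for the LIGO sites \cite{althouse}.

\begin{table}[htbp]
  \begin{ruledtabular}
  \begin{tabular}{lcccccc}
    Site & $\lambda$ & $\gamma$ & $q_0$ & $q_1$ & $q_2$ & Eq.~\eqref{eq:Klower}\\
    \hline
    Extremal & $35.26^\circ$ & $19.62^\circ$ & 0.2000 & 0.4000 & 0.4000 & 5\\
    L1 & $30.56^\circ$ & $17.72^\circ$ & 0.2737 & 0.3765 & 0.3498 & 4.83\\
    H1 & $46.46^\circ$ & $36.00^\circ$ & 0.0161 & 0.4531 & 0.5308 & 4.10\\
  \end{tabular}
  \end{ruledtabular}
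  \caption{Lower bounds on $K$ for a source passing through the zenith.}
  \label{tab:K}
\end{table}

Approaching the factor $5$ does not require very brief errors.
For the extremal detector $F_+\ge1-x^2$, so $w_\psi\ge5(1-2x^2)$ near transit.
Take a small error of constant size for $|x|\le\pi/12$, i.e., for two hours around transit, with its sign
alternating over an even number of days.
Then $\avg{\dphi}=0$ and $P(\dphi\,u)=0$.
To leading order $\mu/s^2$ is the mean of $w_\psi$ over this window, which exceeds $4.7$.

\subsection{Diurnal errors}

Take arms pointing north and east ($\gamma=0$) and a source on the celestial equator.
In Earth-fixed coordinates $\hat{p}=(-\sin\lambda,0,\cos\lambda)$ and $\hat{q}=(0,1,0)$, and the polarization
axes are $\hat{z}$ and $(\sin x,\cos x,0)$.
Contracting the two polarization tensors with $T$ gives
\begin{equation}
  \begin{aligned}
    a&\propto3\cos^2\!\lambda+(2-\cos^2\!\lambda)\cos2x,\\
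    b&\propto\sin2\lambda\,\sin x.
  \end{aligned}
\end{equation}
For $\cos^2\!\lambda=2/(1+3\sqrt{2})$ the unit vector along $a$ is $u=1/\sqrt{2}+\cos2x$, for which
Eq.~\eqref{eq:cos2} equals $K_1$.

Now let $\dphi=\sqrt{2}\,s\cos x$.
The product $\dphi\,u$ contains only $\cos x$ and $\cos3x$, and so is orthogonal to both $a$ and $b$.
Equation~\eqref{eq:mu} then gives
\begin{equation}
  \mu=\norm{\dphi\,u}^2+\mathcal{O}(s^3)=K_1s^2+\mathcal{O}(s^3),
\end{equation}
which shows that $K_1$ cannot be lowered.

\section{Derivatives of the Earth's orbit}
\label{app:orbit}

A body of mass $M$ at separation $\vec{d}$ contributes an acceleration $GM\,\nabla(1/d)$.
Let $v$, $v_r$ and $\alpha$ be the relative speed, the radial speed and the magnitude of the relative
acceleration.
One time derivative gives a vector of length $GM(v^2+3v_r^2)^{1/2}/d^3$.
For the second derivative we use that the symmetric tensor $\nabla^n(1/d)$ has operator norm $n!/d^{n+1}$,
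which follows from the Legendre expansion of $1/d$.
Summing over bodies, we obtain
\begin{equation}
  \begin{aligned}
    |\vec{r}^{\,(3)}|&\le\sum\frac{GM}{d^3}\sqrt{v^2+3v_r^2},\\
    |\vec{r}^{\,(4)}|&\le\sum\frac{GM}{d^3}\left(\frac{6v^2}{d}+2\alpha\right).
  \end{aligned}
  \label{eq:derivs}
\end{equation}
Table~\ref{tab:orbit} evaluates the solar and lunar terms with conservatively rounded extremes of the orbits.
The planets (mainly Venus) and all corrections to Newtonian point-mass gravity add less than $0.2\%$.
Therefore
\begin{equation}
  \begin{aligned}
    |\vec{r}^{\,(3)}|&<\SI{1.4e-9}{m.s^{-3}},\\
    |\vec{r}^{\,(4)}|&<\SI{5.1e-15}{m.s^{-4}},
  \end{aligned}
\end{equation}
which are the values used in Eqs.~\eqref{eq:taylor} and \eqref{eq:hermite}.

\begin{table}[htbp]
  \begin{ruledtabular}
  \begin{tabular}{lcc}
    & Sun & Moon\\
    \hline
    $GM$ [\si{m^3.s^{-2}}] & \num{1.33e20} & \num{4.91e12}\\
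    min $d$ [\si{m}] & \num{1.47e11} & \num{3.56e8}\\
    max $v$ [\si{km.s^{-1}}] & 30.4 & 1.11\\
    max $v_r$ [\si{km.s^{-1}}] & 0.6 & 0.1\\
    max $\alpha$ [\si{m.s^{-2}}] & \num{6.3e-3} & \num{3.3e-3}\\
    term in $|\vec{r}^{\,(3)}|$ [\si{m.s^{-3}}] & \num{1.274e-9} & \num{1.23e-10}\\
    term in $|\vec{r}^{\,(4)}|$ [\si{m.s^{-4}}] & \num{2.107e-15} & \num{2.979e-15}\\
  \end{tabular}
  \end{ruledtabular}
  \caption{Solar and lunar contributions to Eq.~\eqref{eq:derivs}.}
  \label{tab:orbit}
\end{table}

\end{document}
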